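# Exchange and Correlation in the Transverse Spin Response of the Dense Spin-Polarized Electron Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static transverse spin susceptibility of the three-dimensional spin-polarized electron gas is calculated beyond the random phase approximation in the high-density expansion. The exchange term is obtained in closed form for every wave number and spin polarization $\zeta$. It has a Kohn anomaly at the difference of the two Fermi wave numbers, where the noninteracting susceptibility is analytic. The $r_s^2\ln r_s$ correlation term is obtained as an elementary function at all wave numbers outside the static Stoner continuum. For $\zeta\lesssim\sqrt{r_s}$, correlation contributes to the transverse gradient coefficient at the same order as exchange. We derive the crossover function, which removes the known mismatch between the transverse and longitudinal coefficients as $\zeta\to0$.

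---

The susceptibilities of a spin-polarized electron gas (SPEG) govern its screening, its magnetic interactions, and its stability against density waves. Yi and Quinn [1], extending the method of Kukkonen and Overhauser [2], expressed them through spin-dependent local field factors but left these factors undetermined. Later calculations leave the transverse channel largely open. Some treat only limiting values [3]. Others give the static exchange term analytically, but only for spin-conserving transitions, where the two Fermi spheres have equal radii [4–7].

The closest work is that of Eich, Pittalis, and Vignale (EPV) [8]. They wrote the spin-flip exchange term as a six-dimensional integral, plotted it, and found its $q^0$ and $q^2$ terms analytically. Their $q^2$ coefficient has been used to correct magnon stiffnesses [9]. It omits correlation, however, and it disagrees with the longitudinal coefficient as $\zeta\to0$. Gradient terms of the correlation energy have been derived for collinear densities [10–12], and spin spirals have been studied numerically [13] and through rigorous error bounds [14]. To our knowledge, no correlation term of the transverse response has been calculated analytically at finite wave number and polarization.

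Here we determine the static transverse local field factor at high density. The exchange term is given by Eq. (14), the leading correlation term by Eq. (22), and the gradient coefficient by Eqs. (23) and (26). The first is an exact evaluation of the first-order diagrams. The others are diagrammatic asymptotic results of the type obtained by Gell-Mann and Brueckner [15] and by Ma and Brueckner [10].

We consider jellium at zero temperature, polarized by a Zeeman splitting $Z$. Orbital and magnetic dipole effects are omitted. We set $\hbar=m=1$, take unit volume, and write $v(q)=4\pi e^2/q^2$. The Fermi wave numbers are $k_{\uparrow,\downarrow}=k_F(1\pm\zeta)^{1/3}$, and

$$
q_\pm=k_\uparrow\pm k_\downarrow,\qquad M=n_\uparrow-n_\downarrow,\qquad 
\Delta=\tfrac12(k_\uparrow^2-k_\downarrow^2).
$$

We expand about the free gas with splitting $\Delta$, which has the same spin densities as the interacting gas. Equality of the two chemical potentials gives

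$$
Z=\Delta-\Delta_x-\Delta_c,\qquad \Delta_x=e^2q_-/\pi ,\tag{1}
$$

where $\Delta_c$ is the minority correlation potential minus the majority one.

A spiral field $b(\sigma_x\cos\mathbf q\cdot\mathbf r+\sigma_y\sin\mathbf q\cdot\mathbf r)$ changes the energy by $b^2\Pi(q)$, so the transverse susceptibility is $2\Pi$. We write $\Pi=\Pi_0+\Pi_x+\Pi_c$ for its free, first-order, and remaining parts. The local field factor $G_\perp$ and the kernel $I_\perp$ are defined by

$$
\Pi=\frac{\Pi_0}{1+2vG_\perp\Pi_0},\qquad 
I_\perp=-vG_\perp=\frac{\Pi_x+\Pi_c}{2\Pi_0^2}+O(e^4).\tag{2}
$$

Let $F(\mathbf k)=n_\uparrow(\mathbf k)-n_\downarrow(\mathbf k+\mathbf q)$ be the difference of the occupation numbers, $E(\mathbf k)=\Delta+\mathbf k\cdot\mathbf q+q^2/2$, and $\int_k=\int d^3k/(2\pi)^3$. Linearizing the Hartree–Fock equation in $b$ and iterating once gives the expressions of Ref. [8],

$$
\Pi_0=-\int_k\frac FE,\qquad
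\Pi_x=\int_k\frac{F\,(U-\Delta_x)}{E^2}-\int_k\int_{k'}v(\mathbf k-\mathbf k')\frac{FF'}{EE'} .\tag{3}
$$

Here primes denote the argument $\mathbf k'$, and $U(\mathbf k)=\int_{k'}v(\mathbf k-\mathbf k')F'$.

To evaluate Eq. (3) we use a geometric form of Feynman's parameter. Put $E=qz$, and move the origin to the point where the line joining the centers of the two Fermi spheres meets the plane $z=0$. The spheres are then $|\mathbf k|^2-2a_\sigma z+\kappa=0$, with

$$
a_{\uparrow,\downarrow}=\frac{\Delta}{q}\pm\frac q2,\qquad
\kappa=a_\sigma^2-k_\sigma^2=\frac{(q^2-q_+^2)(q^2-q_-^2)}{4q^2}.\tag{4}
$$

The essential point is that $\kappa$ is the same for both spins. Both spheres therefore belong to the family $|\mathbf k|^2-2az+\kappa=0$, whose members have center $a$ and radius $R=(a^2-\kappa)^{1/2}$.

Each point off the plane lies on exactly one member, and $|\nabla a|=R/|z|$. Moreover $F=\operatorname{sgn}z$ if $a_\downarrow<a<a_\uparrow$, and $F=0$ otherwise. Hence, for any function $g$,

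$$
\int d^3k\,\frac Fz\,g=4\pi\int da\,R\,\langle g\rangle_a .\tag{5}
$$

The brackets denote the uniform average over sphere $a$, and the integral runs over $a_\downarrow<a<a_\uparrow$ with $a^2>\kappa$.

The variable $r=\frac12\ln|(a+R)/(a-R)|$ satisfies $da=R\,dr$ and runs from $r_\downarrow$ to $r_\uparrow$, where

$$
r_{\uparrow,\downarrow}=y_0\pm x_0,\qquad 
x_0=\tfrac12\ln\Big|\frac{q_++q}{q_+-q}\Big|,\qquad 
y_0=\tfrac12\ln\Big|\frac{q_-+q}{q_--q}\Big| .\tag{6}
$$

Taking $g=1$ in Eq. (5) gives the spin-flip Lindhard function,

$$
\Pi_0=-\frac{a_\uparrow k_\uparrow-a_\downarrow k_\downarrow-2\kappa x_0}{4\pi^2q}.\tag{7}
$$

At a distance $s$ from the center of a sphere of radius $R'$, the average of $|\mathbf k-\mathbf k'|^{-2}$ over that sphere is $(2R's)^{-1}\ln|(s+R')/(s-R')|$. A second spherical average gives $\langle|\mathbf k-\mathbf k'|^{-2}\rangle_{a,a'}=\Phi(a,a')/2RR'$, where

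$$
2d\,\Phi=\ell(d+R+R')+\ell(d-R-R')-\ell(d+R-R')-\ell(d-R+R'),\tag{8}
$$

with $d=a-a'$ and $\ell(t)=t\ln|t|$. By Eq. (5), the double integral in Eq. (3) equals $(e^2/2\pi^3q^2)\iint\Phi\,da\,da'$.

The self-energy term involves the same function. At a distance $s$ from its center, the Fock integral over Fermi sea $\sigma$ is

$$
\frac{e^2k_\sigma}{\pi}\Big[1+(k_\sigma^2-s^2)\langle|\mathbf k-\mathbf k'|^{-2}\rangle_{a_\sigma}\Big].
$$

The first term in the bracket is cancelled by $\Delta_x$. In the second, $k_\sigma^2-s^2=2z(a_\sigma-a)$ for $\mathbf k$ on sphere $a$. Consequently

$$
\Big\langle\frac{U-\Delta_x}{z}\Big\rangle_a=\frac{e^2}{\pi R}\Big[(a'-a)\Phi(a,a')\Big]_{a'=a_\downarrow}^{a'=a_\uparrow}.
$$

The function $\Phi$ vanishes with $R'$ and is only logarithmically singular at $a'=a$. An integration by parts therefore combines the two terms of Eq. (3) into

$$
\Pi_x=\frac{e^2}{2\pi^3q^2}\iint da\,da'\,(a'-a)\,\frac{\partial\Phi}{\partial a'} .\tag{9}
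$$

This integrand separates in the variables $x=(r-r')/2$ and $y=(r+r')/2$. With $h=|\kappa|^{1/2}$, there are three cases up to reflection and interchange of $a$ and $a'$:

| Case | $d/2h$ | $(R-R')/2h$ | $(R+R')/2h$ | $\epsilon_y$ | $\epsilon_x$ |
|---|---|---|---|---|---|
| $\kappa>0$; $a,a'>0$ | $\sinh y\sinh x$ | $\cosh y\sinh x$ | $\sinh y\cosh x$ | $+$ | $+$ |
| $\kappa<0$ | $\cosh y\sinh x$ | $\sinh y\sinh x$ | $\cosh y\cosh x$ | $-$ | $+$ |
| $\kappa>0$; $a>0>a'$ | $\cosh y\cosh x$ | $\sinh y\cosh x$ | $\cosh y\sinh x$ | $-$ | $-$ |

The last two columns attach a sign $\epsilon$ to each variable. For a variable $t$ carrying the sign $\epsilon$, define

$$
c(t)=(\coth t)^{\epsilon},\qquad S(t)=\epsilon\sinh2t,\qquad C(t)=\epsilon\cosh 2t,
$$

$$
\phi(t)=\tfrac12\ln|C(t)-1|-t\,c(t).
$$

Each argument of $\ell$ in Eq. (8) factorizes, and substitution gives $\Phi=\phi(y)-\phi(x)$ in all three cases. Here $\phi'=t/\sinh^2t$ for $\epsilon=+1$, and $\phi'=-t/\cosh^2t$ for $\epsilon=-1$.

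Symmetrized in $a$ and $a'$, the integrand of Eq. (9) becomes $-\frac d4[(R-R')\phi'(y)+(R+R')\phi'(x)]\,dr\,dr'$. Using the table once more, we find

$$
\Pi_x=-\frac{e^2\kappa}{4\pi^3q^2}\int_{r_\downarrow}^{r_\uparrow}\!\!\int_{r_\downarrow}^{r_\uparrow}dr\,dr'\,
\Big\{y\,c(y)[C(x)-1]+x\,c(x)[C(y)-1]\Big\}.\tag{10}
$$

To finish the integration, let $J_n(t)=\int_0^t s^nc(s)\,ds$. The function $J_1$ is odd and $J_2$ is even. For $t\ge0$ and $\xi=\epsilon e^{-2t}$,

$$
\begin{aligned}
J_1&=\tfrac12t^2+t\ln(1-\xi)-\tfrac12[\mathrm{Li}_2(\xi)-\mathrm{Li}_2(\epsilon)],\\
J_2&=\tfrac13t^3+t^2\ln(1-\xi)-t\,\mathrm{Li}_2(\xi)-\tfrac12[\mathrm{Li}_3(\xi)-\mathrm{Li}_3(\epsilon)].
\end{aligned}\tag{11}
$$

We introduce the even functions

$$
B(t)=SJ_1-\tfrac12t^2C+\tfrac14,\qquad K(t)=2(tJ_1-J_2),\tag{12}
$$

and the combination

$$
\Psi(y,x)=B(y)C(x)-B(x)C(y)-K(y)+K(x).\tag{13}
$$

The identities $Sc=C+1$ and $Cc=S+c$ give $B''-4B=K''=2tc$. Since $\partial_r\partial_{r'}=\frac14(\partial_y^2-\partial_x^2)$, the curly bracket in Eq. (10) is $2\partial_r\partial_{r'}\Psi$. Only the corners of the square contribute, and

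$$
\boxed{\;\Pi_x=-\frac{e^2\kappa}{2\pi^3q^2}\Big[\Psi(r_\uparrow,0)+\Psi(r_\downarrow,0)-2\Psi(y_0,x_0)\Big].\;}\tag{14}
$$

The signs carried by $r_\sigma$, $y_0$, $x_0$, and the argument $0$ are respectively $\operatorname{sgn}\kappa$, $\operatorname{sgn}(q_--q)$, $\operatorname{sgn}(q_+-q)$, and $+1$.

For $q>q_+$ the square must first be divided along $r=0$ and $r'=0$. The extra corners have $|x|=|y|$ and $\epsilon_x=\epsilon_y$, so $\Psi$ vanishes there. Equation (14) thus holds for all $q$ and $0\le\zeta\le1$, with the values at $q_\pm$ taken as limits.

Equation (14) reproduces the known special cases. At $\zeta=0$, with $Q=q/2k_F$, the quantity $-2\pi^3\Pi_x/e^2$ behaves as $1-Q^2/9$ for small $Q$, equals $\pi^2/24$ at $Q=1$, and falls as $1/(27Q^6)$ for large $Q$. These are the values of Engel and Vosko [4,7]. The longitudinal exchange terms follow from this case on replacing $k_F$ by $k_\sigma$, so the whole static susceptibility matrix is now explicit to first order.

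For $\zeta\ne0$, Eq. (10) gives

$$
I_\perp(0)=-\frac{\Delta_x}{2M},\qquad I_\perp(\infty)=\zeta^2I_\perp(0)
$$

at this order. The first relation is Larmor's theorem. The second shows that $G_\perp$ grows as $q^2$, while the first-order longitudinal factors are bounded. With the reference splitting $\Delta$, the transverse response therefore cannot be described by the longitudinal factor $G^-$ that is used for it in Ref. [1].

The singularities at $q_\pm$ follow from the large-$t$ forms

$$
B\simeq\tfrac14\epsilon\,\mathrm{Li}_2(\epsilon)e^{2t}-\tfrac12t,\qquad
K\simeq\tfrac13t^3+t\,\mathrm{Li}_2(\epsilon)-\mathrm{Li}_3(\epsilon).
$$

The exponential terms, multiplied by $\kappa$, add up to smooth functions of $q$. Near $q_+$ the leading remainder in the bracket of Eq. (14) is $-4x_0^3/3$. Near $q_-$ the cubic terms cancel and leave $2y_0(\sinh^2x_0-x_0^2)$. For $0<\zeta<1$ the leading nonanalytic parts are therefore

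$$
\Pi_x^{\rm sing}=-\frac{e^2k_\uparrow k_\downarrow}{6\pi^3q_+^3}\,(q-q_+)\ln^3|q-q_+| ,\tag{15}
$$

$$
\Pi_x^{\rm sing}=-\frac{e^2}{4\pi^3q_-^3}\Big[q_-^2-k_\uparrow k_\downarrow\ln^2\frac{k_\uparrow}{k_\downarrow}\Big](q-q_-)\ln|q-q_-| .\tag{16}
$$

The bracket in Eq. (16) is strictly positive, whereas $\Pi_0$ is analytic at $q_-$. Exchange thus creates a Kohn anomaly that the free gas does not have. A related weak anomaly is known in two dimensions [16]. Equations (15) and (16) refer to the first-order term, and screening must be included in the immediate neighborhood of $q_\pm$.

When $q$ and $q_-$ are both small compared with $k_F$, expanding Eq. (10) about the center of the square gives, with $\tau=q/q_-$,

$$
\Pi_x\simeq-\frac{e^2}{2\pi^3}\bigg\{1+\frac{q^2}{q_+^2}\Big[\frac1{18}+\frac{1-\tau^2}{6\tau^2}\Big(1+\frac{y_0}{\tau}\Big)\Big]\bigg\}.\tag{17}
$$

The $q$-dependent term in braces changes from $-q^2/18k_F^2$ for $\tau\ll1$ to $-q^2/36k_F^2$ for $\tau\gg1$. This interpolates between the two conflicting coefficients found by EPV.

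We now include correlation, taking $\zeta<1$. In the frame that rotates with the spiral, the Coulomb interaction is unchanged and the one-electron Hamiltonian is translationally invariant. It mixes $|\mathbf k,\uparrow\rangle$ with $|\mathbf k+\mathbf q,\downarrow\rangle$ through the angle $b/E$, and shifts their energies by $\mp b^2/E$.

We first take $q$ outside the Stoner interval $q_-\le q\le q_+$, so that $E$ does not vanish on either Fermi surface. The energy is stationary under transfer of electrons between the two surfaces, and the volumes they enclose may be held fixed to order $b^2$.

Let $P(p,i\nu)\ge0$ be the density polarizability of the free bands, $\delta P$ its change at order $b^2$, and $W=v/(1+vP)$. The ring diagrams and the last term of Eq. (1) give

$$
\Pi_c=\frac1{2b^2}\int\frac{d^3p\,d\nu}{(2\pi)^4}\,(W-v)\,\delta P-\Delta_c\frac{\partial\Pi_0}{\partial\Delta}+O(e^4).\tag{18}
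$$

The derivative is taken at fixed occupation numbers. The other second-order diagrams, namely second-order exchange and the iterated Fock terms, have no infrared divergence and belong to the remainder.

The logarithm comes from $k_s\ll p\ll k_F$, where $k_s^2=4e^2k_F/\pi$. There $W-v\simeq-v^2P$. The band overlaps and the interband terms change $P$ only by $O(b^2p^2)$ and give no logarithm, so only the energy shifts matter. With $u=\nu/p$ and $\Lambda=e^4\ln r_s$, the integral in Eq. (18) is the variation of

$$
\Lambda A=\frac{\Lambda}{8\pi^2}\int d\Omega_{p}\int_{-\infty}^{\infty}du\,P(p\to0,u)^2 .
$$

The unperturbed $P$ is isotropic. Hence $\delta A$ depends only on the average of each energy shift over spheres concentric with its own Fermi surface. At fixed volume, such an isotropic shift changes only the Fermi velocity $v_\sigma$.

For isotropic bands, $P=\sum_\sigma(k_\sigma^2/2\pi^2v_\sigma)L(u/v_\sigma)$, where $L(u)=\int_0^1dx\,x^2/(x^2+u^2)$. Integrating first over $u$, we obtain

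$$
A=\frac1{24\pi^4}\sum_{\sigma\sigma'}\frac{k_\sigma^2k_{\sigma'}^2}{v_\sigma^2v_{\sigma'}^2}\,\Theta(v_\sigma,v_{\sigma'}),\tag{19}
$$

$$
\Theta(v,v')=vv'(v+v')-v^3\ln\Big(1+\frac{v'}{v}\Big)-v'^3\ln\Big(1+\frac{v}{v'}\Big).
$$

At $v_\sigma=k_\sigma$ this is the known logarithmic coefficient of the uniform gas [12,15]. Its derivatives give the correlation kinetic energies $t_\sigma=\Lambda v_\sigma\,\partial A/\partial v_\sigma$ and the splitting $\Delta_c$ to logarithmic accuracy:

$$
t_\sigma=\frac{\Lambda}{12\pi^4}\sum_{\sigma'}\Big[k_\sigma k_{\sigma'}(k_\sigma-2k_{\sigma'})-k_\sigma^3\ln\Big(1+\frac{k_{\sigma'}}{k_\sigma}\Big)+2k_{\sigma'}^3\ln\Big(1+\frac{k_\sigma}{k_{\sigma'}}\Big)\Big],\tag{20}
$$

$$
\Delta_c=\frac{\Lambda}{2\pi^2}\Big[\frac{k_\uparrow}{k_\downarrow}-\frac{k_\downarrow}{k_\uparrow}-\ln\frac{k_\uparrow}{k_\downarrow}\Big].\tag{21}
$$

The average of $1/E$ over a sphere of radius $k$ centered at $a_\sigma$ is $(qk)^{-1}\operatorname{artanh}(k/a_\sigma)$. Differentiating with respect to $k$ gives

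$$
\delta v_\sigma=\mp\frac{b^2w_\sigma}{qk_\sigma^2},\qquad w_\sigma=\frac{a_\sigma k_\sigma}{\kappa}-r_\sigma ,
$$

with the upper sign for the majority spin. The energy then changes by $\sum_\sigma t_\sigma\delta v_\sigma/k_\sigma$. Finally, $\partial\Pi_0/\partial\Delta=\int_kF/E^2$ follows from Eq. (5) with $\langle1/z\rangle_a=r/R$. Thus, at fixed $\zeta$ and fixed $q/k_F$ outside the Stoner interval,

$$
\boxed{\;\Pi_c=-\frac1q\Big(\frac{t_\uparrow w_\uparrow}{k_\uparrow^3}-\frac{t_\downarrow w_\downarrow}{k_\downarrow^3}\Big)-\Delta_c\,\frac{a_\uparrow r_\uparrow-a_\downarrow r_\downarrow-q_-}{2\pi^2q^2}+O(e^4).\;}\tag{22}
$$

At $q=0$ this reduces to $-\Delta_cM/\Delta^2$, as the exact relation $\Pi(0)=-M/Z$ requires. At large $q$ the first term becomes $-16(t_\uparrow+t_\downarrow)/3q^4$, which is the kinetic-energy asymptote of Holas [17].

The gradient coefficient is defined by $I_\perp(q)=I_\perp(0)+\alpha q^2+\cdots$. Let $T_\sigma=k_\sigma^5/20\pi^2$, so that

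$$
\Pi_0=-\frac M\Delta+\Big[\frac n2-\frac{2(T_\uparrow-T_\downarrow)}{3\Delta}\Big]\frac{q^2}{\Delta^2}+\cdots .
$$

Using $w_\sigma\simeq\frac23(k_\sigma q/\Delta)^3$, we find for $0<\zeta<1$

$$
\alpha=\frac{\pi e^2M^2-(T_\uparrow-T_\downarrow)\Delta_x}{3M^2\Delta^2}
-\frac{(t_\uparrow-t_\downarrow)\Delta+(T_\uparrow-T_\downarrow)\Delta_c}{3M^2\Delta^2}+O(e^4).\tag{23}
$$

The first term is the exchange coefficient of EPV. It tends to $-\pi e^2/9k_F^4$ as $\zeta\to0$. The second term, $\alpha_c$, is the correlation correction. For small $\zeta$ it becomes

$$
\alpha_c\simeq\frac{e^2}{k_F^4}\,\frac{\pi}{24}(3-4\ln2)\,\gamma^2\ln\frac1{r_s},\qquad
\gamma=\frac{k_s}{q_-},\qquad \gamma^2\simeq1.49\,\frac{r_s}{\zeta^2}.\tag{24}
$$

It opposes exchange and grows as $\zeta^{-2}$. The expansion therefore fails when $\zeta\sim\sqrt{r_s}$, and the interband terms must then be kept.

To treat this regime we return to Eq. (18) and take $q\to0$ first. The mixing angles at $\mathbf k+\mathbf p$ and $\mathbf k$ differ by $-b\,\mathbf q\cdot\mathbf p/\Delta^2$. The square of this difference is the weight moved from intraband to interband transitions. The spherically averaged energy shifts multiply the two bands by $1\mp2b^2q^2/3\Delta^3$.

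Adding the $\Delta_c$ term of Eq. (23), with $\Delta_c$ expressed through the ring diagrams, gives

$$
\begin{aligned}
\alpha_c=\frac1{12M^2\Delta^2}\int\frac{d^3p\,d\nu}{(2\pi)^4}(W-v)\Big[&p^2(P_{\rm sf}-P)-2\Delta(\dot P_\uparrow-\dot P_\downarrow)\\
&+2(T_\uparrow-T_\downarrow)\Big(\frac{\partial P}{\partial n_\uparrow}-\frac{\partial P}{\partial n_\downarrow}\Big)\Big].
\end{aligned}\tag{25}
$$

Here $P_{\rm sf}$ is the sum of the two spin-flip polarizabilities, and $\dot P_\sigma=v_\sigma\,\partial P_\sigma/\partial v_\sigma$.

Now set $k_F=1$, let $p$ and $\Delta\simeq q_-$ be of order $k_s\ll1$, and put $\eta=\Delta/p$. Then $M=\Delta/2\pi^2$, $T_\uparrow-T_\downarrow=\Delta/4\pi^2$, $P=L/\pi^2$, and $P_{\rm sf}=L_\eta/\pi^2$, where

$$
L_\eta(u)=\frac12\int_{-1}^1dx\,\frac{(x+\eta)^2}{(x+\eta)^2+u^2}.
$$

The three terms in the bracket of Eq. (25) become

$$
\frac{p^2}{\pi^2}(L_\eta-L),\qquad
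\frac{\Delta^2}{\pi^2}(L-uL'-u^2L''),\qquad
-\frac{\Delta^2}{\pi^2}\Big(L-uL'-\frac{u^2}2L''\Big).
$$

Since $L''=2/(1+u^2)^2$, their sum is $p^2D/\pi^2$, with

$$
D(\eta,u)=L_\eta(u)-L(u)-\frac{\eta^2u^2}{(1+u^2)^2}.
$$

For $r_s\to0$ at fixed $\gamma$, we arrive at

$$
\boxed{\;\alpha=\frac{e^2}{k_F^4}\Big[-\frac\pi9+f(\gamma)\Big],\qquad
f(\gamma)=-\frac13\int_0^\infty\frac{d\eta}{\eta^5}\int_{-\infty}^\infty du\,\frac{\gamma^2\eta^2L}{1+\gamma^2\eta^2L}\,D(\eta,u).\;}\tag{26}
$$

As in Ref. [10], a further screened line inside a fermion loop costs a factor $r_s$, up to logarithms. One point needs checking here. Because $M^2\alpha\sim e^2\Delta^2\sim e^4$, a contribution to $M^2\alpha$ of order $e^4$ without the factor $\Delta^2$ would compete with Eq. (26). For lines with $p\gg q_-$ that factor is enforced by symmetry, since a rotation of the spin frame has no effect at $\Delta=0$. For lines with $p\sim q_-$, a competing term would have to survive linearization of the bands about the Fermi surface. With linearized bands, however, a field acting only on the spin drops out of every closed loop of density vertices.

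Both limits of $f$ can be found analytically. For $\gamma\ll1$ the range $1\ll\eta\ll1/\gamma$ dominates. Using

$$
\int_{-\infty}^\infty du\,\frac{u^2L}{(1+u^2)^2}=\pi\Big(\frac34-\ln2\Big),
$$

we obtain $f\simeq(\pi/24)(3-4\ln2)\gamma^2\ln\gamma^{-2}$. This agrees with Eq. (24) and shows that the logarithm is cut off by $\zeta^2$.

For $\gamma\gg1$ we use two properties of $D$. First,

$$
\int_{-\infty}^\infty du\,D=\begin{cases}0,&\eta<1,\\ -\tfrac\pi2(\eta-1)^2,&\eta>1.\end{cases}
$$

Second, $D=\eta^4d_4(u)+O(\eta^6)$, where

$$
d_4=\frac{u^2(1-u^2)}{(1+u^2)^4}=\frac13\frac{d}{du}\frac{u^3}{(1+u^2)^3}.
$$

The screening factor in Eq. (26) may be replaced by unity except in the term $\eta^4d_4$ for $\eta<1$. The range $\eta>1$ then contributes $\pi/72$. The exceptional term contributes $-\frac16\int du\,d_4\ln(1+\gamma^2L)$, from which $\ln\gamma^2$ drops out because $\int du\,d_4=0$. An integration by parts gives, for $\zeta\ll\sqrt{r_s}$,

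$$
\alpha=\frac{e^2}{k_F^4}\bigg[-\frac{7\pi}{72}+\frac19\int_0^\infty du\,\frac{u^3}{(1+u^2)^3}\,\frac{L'(u)}{L(u)}\bigg].\tag{27}
$$

In units of $e^2/k_F^4$, bare exchange gives $-8\pi/72$ for transverse gradients and $-10\pi/72$ for longitudinal ones [8]. The difference arises from momentum transfers $p\lesssim\max(q,q_-)$, as Eq. (17) reflects. Adding the ring terms replaces $v$ by $W$, which is finite as $p\to0$, and these transfers no longer contribute when $q,q_-\ll k_s$. The limits $q\to0$ and $\zeta\to0$ then commute at this order. Equation (27) is therefore the isotropic spin-gradient coefficient of the paramagnet, the quantity studied in collinear form by Rasolt [11].

The first term of Eq. (27) is exactly Sham's coefficient for screened exchange [18], which was not an input to the calculation. This provides an independent check of Eq. (26). The analogous role of screening for density gradients is discussed in Refs. [19,20].

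To summarize, the static transverse local field factor of the SPEG has been obtained in closed form at first order for all wave numbers and polarizations. Its leading correlation correction has been found outside the Stoner interval, and its gradient coefficient has been followed through the crossover at $\zeta\sim\sqrt{r_s}$, where correlation restores spin isotropy. We have not calculated the frequency dependence or the correlation term inside the Stoner interval, and the expansions are not controlled at metallic densities. The results supply high-density constraints for noncollinear density functionals and benchmarks for numerical studies of polarized electron liquids.

---

[1] K. S. Yi and J. J. Quinn, Phys. Rev. B **54**, 13398 (1996).

[2] C. A. Kukkonen and A. W. Overhauser, Phys. Rev. B **20**, 550 (1979).

[3] D. C. Marinescu and J. J. Quinn, Phys. Rev. B **56**, 1114 (1997).

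[4] E. Engel and S. H. Vosko, Phys. Rev. B **42**, 4940 (1990).

[5] M. L. Glasser, Phys. Rev. B **51**, 7283 (1995).

[6] Z. Qian, arXiv:1506.08342.

[7] C. A. Kukkonen, arXiv:2607.20403.

[8] F. G. Eich, S. Pittalis, and G. Vignale, Phys. Rev. B **88**, 245102 (2013).

[9] F. G. Eich, S. Pittalis, and G. Vignale, arXiv:1804.04556.

[10] S.-K. Ma and K. A. Brueckner, Phys. Rev. **165**, 18 (1968).

[11] M. Rasolt, Phys. Rev. B **16**, 3234 (1977).

[12] Y. Wang and J. P. Perdew, Phys. Rev. B **43**, 8911 (1991).

[13] F. G. Eich and E. K. U. Gross, Phys. Rev. Lett. **111**, 156401 (2013).

[14] M. A. Csirik, arXiv:2611.34301.

[15] M. Gell-Mann and K. A. Brueckner, Phys. Rev. **106**, 364 (1957).

[16] J. Hutchinson, D. Miserev, J. Klinovaja, and D. Loss, arXiv:2310.05555.

[17] A. Holas, in *Strongly Coupled Plasma Physics*, edited by F. J. Rogers and H. E. DeWitt (Plenum, New York, 1987).

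[18] L. J. Sham, in *Computational Methods in Band Theory*, edited by P. M. Marcus, J. F. Janak, and A. R. Williams (Plenum, New York, 1971).

[19] D. C. Langreth and S. H. Vosko, Phys. Rev. Lett. **59**, 497 (1987).

[20] J. P. Perdew, T. Lebeda, R. Maniar, C. Shahi, A. Ruzsinszky, and J. Sun, arXiv:2610.07201.
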